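\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bD{\mathbb D}
\newcommand\bS{\mathbb S}
\newcommand\bZ{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\ev{\mathrm{ev}}
\newcommand\res{\mathrm{res}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\ind{\operatorname{ind}}
\newcommand{\wdim}[2][G]{\dim^{#1}_{\mathrm{WLT}}(#2)}
\newcommand{\pdim}[2][G]{\dim^{#1}_{\mathrm{LT}}(#2)}
\newcommand{\sdim}[2][G]{\dim^{#1}_{\mathrm{SLT}}(#2)}

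\begin{document}

\title{Local-Triviality Dimensions for Arbitrary Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chirvasitu, Passer and Tobolski computed the local-triviality dimensions of the gauge $\bZ/k$-action on the $C^*$-algebras of finite acyclic graphs and of cycles. We treat all finite graphs. We give formulas for the weak and strong dimensions, and we show that the plain dimension is finite exactly when a path-counting condition holds, in which case it is at most $2$. For $k=2$, and for the full circle action, all three dimensions are determined. In particular, the quantum sphere $C(S_q^{2n-1})$, $n\ge2$, has weak, plain and strong $\bZ/k$-dimensions $1$, $2$ and $2n-1$.
\end{abstract}

\noindent{\em Key words:} local-triviality dimension, gauge action, equivariant $KK$-theory, quantum sphere

\medskip
\noindent MSC 2020: 46L55; 46L80; 46L85; 19K35

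\section{Introduction}

The Schwarz genus of a principal bundle counts the open sets needed to trivialize it. Gardella, Hajac, Tobolski and Wu carried this count over to actions on $C^*$-algebras, where it splits into three invariants.

\begin{definition}[{\cite[Definitions 3.1 and 3.20]{GHTW}, \cite[Proposition 2.4]{CPT}}]\label{def}
Let a compact group $G$ act on a unital $C^*$-algebra $A$. Given equivariant $*$-homomorphisms $\varphi_0,\dots,\varphi_d:C_0((0,1])\otimes C(G)\to A$, put $h=\sum_j\varphi_j(t\otimes1)$, where $t$ is the identity function. The \emph{weak}, \emph{plain} and \emph{strong local-triviality dimensions}
\[
\wdim A\le\pdim A\le\sdim A
\]
are the least $d$ (possibly $\infty$) for which one can arrange, respectively, that $h$ is invertible, that $h=1$, and that $h=1$ and the ranges of the $\varphi_j$ commute.
\end{definition}

None of these numbers can increase along an equivariant unital $*$-homomorphism, so lower bounds on them yield theorems of Borsuk--Ulam type.

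For gauge actions on graph algebras, the subject was opened by Chirvasitu, Passer and Tobolski. They computed the three $\bZ/k$-dimensions for finite acyclic graphs \cite[Theorems 4.1 and 4.4]{CPT} and for a single cycle \cite[\S5.3]{CPT}. For $k=2$ they gave upper bounds for more general graphs, which grow with the graph \cite[\S3]{CPT}. The resulting bound on the plain dimension is $2n-1$ for both the Cuntz algebra $\cO_n$ and the quantum sphere $C(S_q^{2n-1})$, and they suggested that it might be sharp for the spheres \cite[\S5.4]{CPT}. Chirvasitu and Passer later studied continuous fields, estimating the weak dimension of matrix bundles and finding free actions for which it is infinite \cite{CP}.

Our results apply to every finite graph and every $k\ge2$. Count sinks as cycles of length zero, and call a cycle \emph{initial} if no other cycle leads to it. Sort the paths into an initial cycle of length $\ell$ by their length modulo $\gcd(k,\ell)$. The weak dimension is governed by the ratio of the largest class to the smallest (Theorem \ref{th.weak}). The plain dimension is finite if and only if, for each initial cycle, the classes have equal size, and \emph{it is then at most $2$} (Theorem \ref{th.plain}). The strong dimension is given by a formula in equivariant $K_0$-groups, which are read off from the adjacency matrix (Theorem \ref{th.strong}). For $n\ge2$ and all $k\ge2$ we obtain the following values.
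\begin{center}
\begin{tabular}{l|ccl}
 & weak & plain & strong\\ \hline
Cuntz algebra $\cO_n$ & $1$ & $1$ & $2j$ if $k=2$ and $n=2^j-1$; otherwise $\infty$\\
Toeplitz algebra $\cT$ & $1$ & $2$ & $\infty$\\
quantum sphere $C(S_q^{2n-1})$ & $1$ & $2$ & $2n-1$
\end{tabular}
\end{center}
Of these, \cite{CPT} contains the strong dimension of $\cT$ and the weak dimensions for $k=2$ (for $\cO_n$, when $k$ is a power of $2$). The last row shows that the suggested value for the spheres is wrong for the plain dimension and correct for the strong one.

One case is left open. Theorem \ref{th.one} gives a necessary condition and a sufficient condition for the plain dimension to be at most $1$. They agree for all graphs when $k=2$. When $k\ge3$ and some initial cycle with an exit receives between $2$ and $k-1$ paths, they may fail to decide between the values $1$ and $2$.

The lower bound in Theorem \ref{th.weak} and the necessity in Theorem \ref{th.plain} extend the rank and trace arguments of \cite[\S4]{CPT}. The lower bound for the strong dimension refines the obstruction by powers of the augmentation ideal, which Hirshberg and Phillips used for Rokhlin dimension with commuting towers \cite{HP1,HP2}. For upper bounds we must turn $KK$-theoretic data into homomorphisms. Gabe and Szab\'o \cite{GS} do this for Kirchberg algebras. Our algebras have ideals and traces, so we use extension theory instead.

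Section \ref{se.graph} describes the equivariant projective modules over a graph algebra, and Section \ref{se.ext} proves a lifting criterion. Section \ref{se.main} contains the main theorems, ending with the circle action. The table is verified in Section \ref{se.ex}.

\section{Graph algebras and equivariant modules}\label{se.graph}

Throughout, $E$ is a finite graph and $A=C^*(E)$. Our conventions are $S_e^*S_e=P_{r(e)}$, and $P_v=\sum_{s(e)=v}S_eS_e^*$ when $v$ is not a sink. Outside \S\ref{ss.circle}, $G=\bZ/k$ with $k\ge2$, and $\omega=e^{2\pi i/k}$. A $G$-action is the same as a $\bZ/k$-grading. The $S_e$, the function $z\in C(\bS^1)$ and the generating isometry $V\in\cT$ have degree one.

A \emph{star element} is a normal element $a$ of degree one with $a^k\ge0$. By \cite[Proposition 3.2]{CPT}, the maps $\varphi_j$ of Definition \ref{def} may be replaced by star elements $a_j$, with $h=\sum a_j^*a_j$. The three dimensions vanish together, namely when there is a unitary star element \cite[Remark 2.5]{CPT}.

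Let $\cV(A)$ be the monoid of isomorphism classes of finitely generated projective equivariant Hilbert $A$-modules. Its Grothendieck group is $K_0^G(A)$. We write $F\le F'$ if $F$ is a summand of $F'$, and call $F$ an \emph{order unit} if every element is a summand of a multiple of $F$. An invariant projection $p$ has a class $[p]$, and we abbreviate $[P_v]$ to $[v]$. Put
\[
R=R(G)=\bZ[\rho]/(\rho^k-1),\qquad \lambda=1-\rho,\qquad N=1+\rho+\dots+\rho^{k-1}.
\]
Here $\rho$ shifts the grading, so that $[xx^*]=\rho^j[x^*x]$ for a partial isometry $x$ of degree $j$. Cyclic permutation of the summands is a unitary star element of $\cL(NF)$. An element of degree one that is invertible modulo an invariant ideal $J$ can be viewed as an invariant operator $\rho A\to A$. It therefore has an index in $K_0^G(J)$ (cokernel minus kernel), whose image in $K_0^G(A)$ is $\lambda[1]$.

Let $J$ be the ideal generated by a hereditary set of vertices. Then $A/J$ is the algebra of a subgraph, and $J$ is equivariantly Morita equivalent to the algebra of the subgraph on that set \cite[Theorem 4.1]{BPRS}. Also, $A\rtimes G$ is the algebra of a skew product graph \cite{KP}. Ara, Moreno and Pardo computed the monoid of projections of a graph algebra and proved that it is separative \cite[\S\S6--7]{AMP}. This gives the following.
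\begin{itemize}
\item[(V1)] $\cV(A)$ is presented by the generators $\rho^j[v]$ and the shifts of the relations $[v]=\rho\sum_{s(e)=v}[r(e)]$, for $v$ not a sink. The vertices of the hereditary set generate the submonoid $\cV(J)=\{F:FJ=F\}$, whose Grothendieck group is $K_0^G(J)$.
\item[(V2)] Two order units of $\cV(A)$ with the same class in $K_0^G(A)$ are equal.
\end{itemize}
Since vertex projections also generate $K_0(J)$, the induction map $K_0(J)\to K_0^G(J)$ has image $NK_0^G(J)$.

\begin{definition}
A \emph{cycle} is a sink or a closed path without repeated vertices, the latter taken up to rotation. An \emph{exit} of a cycle is an edge that starts on the cycle and does not belong to it. For each cycle $c$ fix a vertex $v_c$ on it. Let $\ell_c\ge0$ be its length, let $g_c=\gcd(k,\ell_c)$, and let $S_c$ be the partial isometry of one turn around $c$ from $v_c$. For a sink, $g_c=k$ and $S_c=P_{v_c}$.

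The cycle $c$ is \emph{initial} if there is no path (of length $\ge0$) to $c$ from another cycle. In that case the set $\cP_c$ of paths that end at $v_c$ and do not visit $v_c$ earlier is finite, and we put
\[
n_c=|\cP_c|,\qquad \#_i^c=\bigl|\{\mu\in\cP_c:|\mu|\equiv i \bmod g_c\}\bigr|\quad(i\in\bZ/g_c).
\]
For the other cycles put $n_c=\infty$. The graph is \emph{balanced} if, for each initial $c$, the number $\#_i^c$ does not depend on $i$.

Finally, $I_n$ is the ideal generated by the $P_{r(e)}$, where $e$ runs over the exits of the cycles with $n_c\ge n$. We write $I=I_1$ and $Q=A/I$, and $\iota:K_0^G(I)\to K_0^G(A)$ is the natural map.
\end{definition}

\begin{lemma}\label{le.str}
In the following statements, $c$ runs over the initial cycles.
\begin{enumerate}
\item[(a)] $Q=\bigoplus_cQ_c$, where $Q_c=M_{n_c}\otimes C^*(S_c)$ has matrix units $S_\mu S_\nu^*$, $\mu,\nu\in\cP_c$. Here $C^*(S_c)$ is $\bC$ for a sink and $C(\bS^1)$ otherwise. If $n_c\ge n$, then $Q_c$ is a direct summand of $A/I_n$.
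\item[(b)] Let $\chi_c$ be any sum of powers of $\rho$ in which, for each $i$, exactly $\#_i^c$ exponents are congruent to $i$ modulo $g_c$. Then $[1]=\sum_c\chi_c[v_c]+Y$ for some $Y\in\cV(I)$.
\item[(c)] $\cV(I)$ has an order unit $Z\in N\cV(I)$ with $[1]+Z=[1]$.
\item[(d)] A module $\sum_c\chi'_c[v_c]+Y$ is an order unit of $\cV(A)$ if $Y\ge Z$ and each $\chi_c'$ has an exponent in every class modulo $g_c$. In particular, $[1]$ is an order unit if $E$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
The hereditary set $H$ generated by the ranges of all exits contains every non-initial cycle and meets no initial cycle. Expand $P_v=\sum S_eP_{r(e)}S_e^*$ repeatedly, stopping each path when it first meets $H$ or some $v_c$. Every cycle meets this stopping set, so the process ends. Hence $\cV(A)$ is generated by $\cV(I)$ and the $\rho^j[v_c]$, and
\begin{equation}\label{eq.unit}
1=\sum_c\sum_{\mu\in\cP_c}S_\mu S_\mu^*+p
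\end{equation}
for an invariant projection $p\in I$.

In a quotient where the exits of $c$ vanish, the ideal generated by $P_{v_c}$ is spanned by the $S_\mu C^*(S_c)S_\nu^*$ with $\mu,\nu\in\cP_c$. It is unital, hence a direct summand. It is nonzero in $Q$, because the vertices with no path to an initial cycle form a saturated hereditary set containing $H$. If $\ell_c>0$, the circle action forces $S_c$ to have full spectrum there. With \eqref{eq.unit}, this proves (a).

The projection $P_{v_c}-S_c^tS_c^{*t}$ lies in $I$ for all $t\ge1$. Hence $\rho^i[v_c]\in\rho^j[v_c]+\cV(I)$ whenever $i\equiv j \bmod g_c$. This gives (b), and it gives (d) once (c) is known.

For any cycle of positive length, let $p'$ be the sum of its vertex projections and $q$ the sum of the $S_eS_e^*$ over its exits. The sum of its edges is a degree one isometry in $p'Ap'$ with range $p'-q$. Thus $[p']=\rho[p']+[q]$, and iterating gives $[p']=[p']+N[q]$. The sum $Z$ of the modules $N[q]$ over all these cycles satisfies (c).
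\end{proof}

We keep the notation $Z$. Note that $\iota Z=0$.

\begin{lemma}\label{le.iso}
$E$ is balanced if and only if $\lambda[1]=\iota x$ for some $x\in K_0^G(I)$. For any such $x$ and all large $t$, there is an isometry $W\in A$ of degree one such that $1-WW^*$ is a full projection of $I$ with class $x+tZ$.
\end{lemma}
\begin{proof}
In $K_0^G(Q_c)=\bZ[\rho]/(\rho^{g_c}-1)$ we have $[1]=\sum_i\#_i^c\rho^i$. So $E$ is balanced exactly when $\lambda[1]$ vanishes in $K_0^G(Q)$, which gives the first claim. For large $t$, the class $x+tZ$ is represented by some $Y\ge Z$ in $\cV(I)$. The order units $\rho[1]+Y$ and $[1]$ are equal by (V2), and this provides $W$.
\end{proof}

\begin{proposition}\label{pr.zero}
The local-triviality dimensions of $A$ vanish if and only if $[1]\in NK_0^G(A)$.
\end{proposition}
\begin{proof}
The spectral projections of a unitary star element are permuted cyclically by $G$, so they exhibit $[1]$ as an induced class.

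Conversely, let $[1]=Nx$. Then $\lambda[1]=0$, so $E$ is balanced. As $N\rho=N$, we may take $x=\sum_ct_c[v_c]+\iota y$ with integers $t_c$. Counting ranks in $Q_c$ gives $kt_c=n_c$, so $t_c>0$. After adding a multiple of $Z$, we may represent $y$ by a module $Y\ge Z$. Now (V2) gives $[1]=N(\sum t_c[v_c]+Y)$ in $\cV(A)$, so $A$ has a unitary star element.
\end{proof}

\section{Lifting unital extensions}\label{se.ext}

In this section $B$ and $D$ are separable unital $G$-$C^*$-algebras, $B$ is nuclear, and Hilbert modules are equivariant and countably generated. A \emph{representation} of $B$ on a Hilbert $D$-module $F$ is a unital equivariant $*$-homomorphism $B\to\cL(F)$. An \emph{extension} is such a map into $\cL(F)/\cK(F)$, and it \emph{splits} if it lifts to a representation. We write $\sim$ for conjugacy, modulo compact operators, by an invariant unitary.

An extension on a Hilbert space is \emph{ample} if the induced map from $B\rtimes G$ to the Calkin algebra is injective. If $B=C(X)$ and $G$ acts freely on $X$, then every nonzero ideal of $B\rtimes G$ meets $B$, so every injective extension is ample.

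Voiculescu's theorem \cite{V} says that the identity representation of a separable unital $C^*$-algebra of operators absorbs any unital representation that vanishes on its compact operators. The errors are compact, and arbitrarily small on a given finite set. Kasparov's version \cite[Theorem 6]{K1}, which we use without a group, says that if $\pi$ is a faithful representation of $B$ of infinite multiplicity, then $\pi\otimes1_D$ absorbs, up to compact errors, every unital representation on a Hilbert $D$-module. For finite groups the equivariant form follows easily.

\begin{lemma}\label{le.abs}
If $\tau$ is ample and $\sigma$ is a representation on a Hilbert $D$-module, then $\tau\otimes1_D\sim(\tau\otimes1_D)\oplus\sigma$.
\end{lemma}
\begin{proof}
First let $D=\bC$. Apply Voiculescu's theorem to the preimage of $B\rtimes G$ in the bounded operators. We get a unitary $U$ conjugating $\tau\oplus\sigma$ to $\tau$, such that $g(U)-U$ is compact and of norm less than $1$ for all $g\in G$. The average of the $g(U)$ is an invariant invertible compact perturbation of $U$. Take its unitary part.

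In general, let $\pi$ be a faithful representation of infinite multiplicity on a Hilbert space. By Kasparov's theorem, some unitary $U$ conjugates $(\pi\otimes1_D)\oplus\sigma^\infty$ to $\pi\otimes1_D$ modulo compacts, and then so does each $g(U)$. After tensoring both sides with $\ell^2(G)$, the unitary $\bigoplus_gg(U)$ is invariant. Now $\sigma^\infty\otimes1_{\ell^2(G)}$ has $\sigma^\infty$ as a summand. So $\pi'=\pi\otimes1_{\ell^2(G)}$ satisfies $\pi'\otimes1_D\sim(\pi'\otimes1_D)\oplus\sigma$. By the first case $\tau\sim\tau\oplus\pi'$, and the lemma follows.
\end{proof}

Let $C_B=\{(t,f)\in\bC\oplus C_0([0,1),B):f(0)=t1\}$ be the mapping cone of the unit, and let $\ev(t,f)=t$. Consider an equivariant exact sequence $0\to J\to\cE\to B\to0$ with $\cE$ separable and unital. It has an equivariant completely positive section, so the inclusion of $J$ in the mapping cone of $\cE\to B$ is a $KK^G$-equivalence. The unit of $\cE$ maps $C_B$ into that cone, and so defines
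\[
\theta(\cE)\in KK^G(C_B,J).
\]
This class is natural for unital maps of exact sequences. In particular, $\psi^*\theta(\cE)=0$ if $\psi:B'\to B$ lifts to a unital equivariant $*$-homomorphism into $\cE$. The image of $\theta(\cE)$ in $KK^G(C_B,\cE)$ is $\ev^*[1]$. Its restriction to the suspension of $B$ is, up to sign, the usual class of the sequence.

An extension $\tau$ on a Hilbert $D$-module thus has a class $\theta(\tau)\in KK^G(C_B,D)$, which by naturality is additive under direct sums. If $F$ is finitely generated projective, then $\cK(F)=\cL(F)$, and there is a unique extension $0_F$ on $F$. Its middle algebra is $\cK(F)\oplus B$, so $\theta(0_F)=\ev^*[F]$.

Without a group action, the description of unital extensions through $C_B$ is due to Skandalis \cite{Sk}; see also \cite{PS}. We need the following equivariant form of one half of it.

\begin{proposition}\label{pr.split}
Let $\tau$ be an extension that has a direct summand $\tau_0\otimes1_D$ with $\tau_0$ ample. If $\theta(\tau)=0$, then $\tau$ splits.
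\end{proposition}
\begin{proof}
The class of $\tau$ vanishes in $KK^G_1(B,D)$, which is the group of equivariant extensions modulo those that lift to possibly non-unital equivariant $*$-homomorphisms \cite[\S7, Theorem 1]{K2}. So $\tau\oplus\sigma\sim\sigma'$ for two such homomorphisms. Compress by $\sigma(1)$ and $\sigma'(1)$. Then $\sigma$ and $\sigma'$ become representations, and we obtain an invariant operator $T$ that, modulo compacts, is a unitary conjugating $\tau\oplus\sigma$ to $\sigma'$.

Add to both $\sigma$ and $\sigma'$ a representation on the standard module $\ell^2(G)^\infty\otimes D$. By stabilization, the domain and codomain of $T$ are now standard. Their invariant compact operators form $\cK\otimes(D\rtimes G)$. Hence $T$ is a compact perturbation of an invariant unitary exactly when $\ind T\in K_0^G(D)$ vanishes \cite[Chapter 17]{WO}.

Write $\ind T=[F_1]-[F_2]$. Adding $F_1$ to the domain and $F_2$ to the codomain gives $\tau\oplus\sigma\oplus0_{F_1}\sim\sigma'\oplus0_{F_2}$. Applying $\theta$, we find $\ev^*(\ind T)=0$. The sequence
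\[
KK^G(B,D)\longrightarrow K_0^G(D)\xrightarrow{\ \ev^*\ }KK^G(C_B,D)
\]
is exact, so $-\ind T$ is the index of a Kasparov cycle. That cycle may be taken to be a pair of representations with an invariant operator that is a unitary intertwiner modulo compacts. Adding it to $(\sigma,\sigma',T)$ makes $\ind T=0$. Thus $\tau\oplus\sigma\sim\sigma'$ with $\sigma$ and $\sigma'$ unital. Finally $\tau\sim\tau\oplus\sigma$ by Lemma \ref{le.abs}.
\end{proof}

\section{Finite graphs}\label{se.main}

\subsection{Weak local-triviality dimension}

We first construct star elements in $\cT$. It acts on $\cH=\ell^2(\mathbb N)$, whose $n$th basis vector has degree $n$.

\begin{lemma}\label{le.lift}
Let $\phi=ze^{ih}$, where $h\in C(\bS^1)$ is real and invariant. There is a unitary $u$ on $\cH$ of degree one, with $u^k=1$, that commutes with $\cT^G$ modulo $\cK$ and has the following property. If $b\in\cT^G$ has symbol $\beta$ supported in $\{\phi^k=1\}$, then $ub$ lies in $\cT$ and has symbol $\phi\beta$.

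Consequently, every invariant function $\beta\ge0$ that vanishes on an open arc is the symbol of $a^*a$ for some star element $a\in\cT$.
\end{lemma}
\begin{proof}
Let $\Pi_i$ be the projection onto the vectors of degree $i$, and let $T_h$ be the Toeplitz operator of $h$. The isometry $W=Ve^{iT_h}$ maps $\Pi_i\cH$ onto $\Pi_{i+1}\cH$ for $0\le i\le k-2$. Put
\[
u=W(1-\Pi_{k-1})+W^{*(k-1)}\Pi_{k-1}.
\]
Then $u$ is a unitary of degree one with $u^k=1$. The other claims about $u$ hold because the $\Pi_i$ commute with $\cT^G$ and $\bar\phi^{\,k-1}\beta=\phi\beta$.

Given $\beta\ge0$ vanishing on an arc, choose $h$ so that $\phi^k=1$ on its support. Averaging a positive invariant lift of $\beta$ over conjugation by the powers of $u$ gives a lift $b$ that commutes with $u$. Take $a=ub^{1/2}$.
\end{proof}

For an initial cycle $c$, let $m_c=\min_i\#_i^c$. Let $\epsilon_c=0$ if $k$ divides $g_cm_c$, and $\epsilon_c=1$ otherwise. Put
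\[
\mathrm{quot}^c=\left\lceil\frac{\epsilon_c+\max_i\#_i^c}{m_c}\right\rceil,
\]
which is $\infty$ if $m_c=0$. For a sink, this is the quantity introduced in \cite[\S4]{CPT}.

\begin{theorem}\label{th.weak}
Let $E$ be a finite graph with $[1]\notin NK_0^G(A)$. Then
\[
\wdim A=\max\bigl(\{1\}\cup\{\mathrm{quot}^c-1: c\text{ is initial}\}\bigr).
\]
\end{theorem}
\begin{proof}
When one initial cycle is under discussion, we omit $c$ from $g_c$, $m_c$, $\epsilon_c$ and $\#_i^c$.

\textbf{(I) The lower bound.} By Proposition \ref{pr.zero}, the dimension is at least $1$. Decompose $\bC^{n_c}=\bigoplus_{i\in\bZ/g}\bC^{\#_i}$ according to path length. At each point of the spectrum of $Q_c$, a star element $a\in Q_c$ maps the $i$th summand into the next. Since $a$ is normal, $a^*a$ has the same rank and the same trace on all summands. This rank is at most $m$.

Suppose the rank is $m$ at every point. Then $0$ is not an accumulation point of the spectrum of $a$, so the spectral projections of the $k$ rays belong to $Q_c$. They are permuted cyclically by $G$, so they have equal ranks, and $k$ divides $gm$. Thus for every star element the rank is at most $m-\epsilon$ at some point. If $\sum_{j=0}^da_j^*a_j$ is invertible, we conclude that $\max_i\#_i\le(d+1)m-\epsilon$.

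\textbf{(II) Invertibility modulo $I$.} Let $d\ge1$ satisfy $d+1\ge\mathrm{quot}^c$ for all initial $c$. Fix $c$, put $k'=k/g$, and grade $M_m(\cT)$ entrywise by $\bZ/k'$. We claim that there are $\bZ/k'$-star elements $b_0,\dots,b_d\in M_m(\cT)$ and isometries $w_{ij}:\bC^m\to\bC^{\#_i}$ such that each
\[
h_i=\sum_{j=0}^dw_{ij}b_j^*b_jw_{ij}^*\in M_{\#_i}(\cT)
\]
has invertible symbol.

If $\epsilon=0$, then $k'$ divides $m$. Conjugating the cyclic permutation matrix by the isometry $\operatorname{diag}(1,V,\dots,V^{k'-1})$ gives a star element of $M_{k'}(\cT)$ with unitary symbol. Let each $b_j$ be a direct sum of copies of it, and choose $w_{i0},\dots,w_{id}$ with ranges that span.

If $\epsilon=1$, use Lemma \ref{le.lift} to choose diagonal $b_j$ such that the symbols of the $(d+1)m$ diagonal entries have pairwise disjoint zero sets. It then suffices that the $(d+1)m$ columns of $w_{i0},\dots,w_{id}$ span $\bC^{\#_i}$ after any one of them is deleted. Take $(d+1)m$ vectors in general position. As $(d+1)m>\#_i$, they span and satisfy a linear relation with no zero coefficient. Grouping them gives $d+1$ subspaces of dimension $m$ that span, and nonzero vectors, one in each subspace, with sum zero. As columns, take orthonormal bases of the subspaces in which these vectors have no zero coordinate. This proves the claim.

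Some power of $S_c$ has degree $g$. Sending $V$ to it maps $\cT$ into $P_{v_c}AP_{v_c}$ and $\cK$ into $I$. On $F_c=\sum_{i=0}^{g-1}\#_i\rho^i[v_c]$, let $a_j$ be the cyclic block shift with blocks
\[
w_{i+1,j}\,|b_j|\,w_{ij}^*\quad(0\le i\le g-2),\qquad w_{0j}\,b_j\,w_{g-1,j}^*.
\]
It is normal of degree one. The diagonal blocks of $a_j^g$ are $w_{ij}b_j|b_j|^{g-1}w_{ij}^*$, so $a_j^k\ge0$. Moreover $\sum_ja_j^*a_j$ is the image of $\bigoplus_ih_i$, and $h_i$ becomes invertible when its finite rank kernel projection is added.

By Lemma \ref{le.str}(b), $[1]=\sum_cF_c+Y$ with $Y\in\cV(I)$. Taking direct sums, we obtain star elements $a_0,\dots,a_d\in A$ and an invariant projection $f\in I$ such that $f+\sum a_j^*a_j$ is invertible.

\textbf{(III) Removing $f$.} Choose $t$ with $[f]\le tZ$. Since $[1]+tZ=[1]$, we may work in $\cL(A\oplus tZ)$. Let $u$ be a unitary star element on $tZ$. Let $\Theta$ be the invariant self-adjoint unitary that exchanges $fA$ with a copy of it in $tZ$ and fixes the complement. Consider the star elements
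\[
a_0\oplus u,\qquad\Theta(a_1\oplus u)\Theta,\qquad a_j\oplus0\quad(j\ge2).
\]
Suppose a state vanishes on $a^*a$ for each element $a$ of this list. Then it vanishes on $1_{tZ}$ and on $\Theta1_{tZ}\Theta\ge f$. So it is supported on $(1-f)A$, where $\Theta$ is the identity. It therefore vanishes on $(f+\sum a_j^*a_j)\oplus1_{tZ}$, which is impossible. Hence $\wdim A\le d$.
\end{proof}

\begin{remark}
We have $m_c=0$ only for a sink that receives no path of length $k-1$, and then the action on $Q_c$ is not free. Finite weak dimension implies freeness \cite[Theorem 3.8]{GHTW}. So these two properties are equivalent for every finite graph, which extends \cite[Corollary 4.2]{CPT}.
\end{remark}

\subsection{Plain local-triviality dimension}

Lemma \ref{le.iso} reduces the upper bound to the Toeplitz algebra. Step (I) below is a norm correction by quasicentral approximate units, as in \cite{LS}. Step (II) pushes an error to infinity along a tree, in the spirit of \cite{BW}.

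\begin{proposition}\label{pr.toep}
$\pdim\cT\le2$.
\end{proposition}
\begin{proof}
Choose $k$ disjoint closed arcs inside an open arc of length $2\pi/k$. Let $\beta_1:\bS^1\to[0,1]$ be continuous, invariant, supported in their translates, and equal to $1$ on a subarc of each. Put $\beta_0=1-\beta_1$, and choose $\zeta_i$ in the $i$th arc with $\beta_1(\zeta_i)=1/2$. Choose $\phi_0$ and $\phi_1$ as in Lemma \ref{le.lift}, such that $\phi_0^k=1$ on the support of $\beta_0$ and $\phi_1=\omega^i\phi_0(\zeta_i)$ on the $i$th arc. Let $u_0,u_1$ be the associated unitaries. Note that $(\phi_0,\phi_1)$ maps the union $\Sigma$ of the orbits of the $\zeta_i$ bijectively onto the set of pairs of $k$th roots of unity.

\textbf{(I) Two star elements with compact deficit.} Choose positive contractions $b_j\in\cT^G$ with symbol $\beta_j$ that commute with $u_j$. Then $b_0+b_1=1+\kappa$ with $\kappa$ compact. Suppose $\kappa\le\varepsilon\le1$, as holds for $\varepsilon=1$. Let $(\eta_n)$ be an invariant approximate unit of $\cK$, quasicentral for the $b_j$ and $u_j$. Let $\eta_{n,j}$ be the average of $\eta_n$ over conjugation by the powers of $u_j$, so that $\|\eta_{n,j}-\eta_n\|\to0$. The elements
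\[
b_j'=b_j^{1/2}(1-\varepsilon\eta_{n,j})b_j^{1/2}
\]
have the properties required of the $b_j$, and $\|b_j'-b_j\|\le\varepsilon$. Up to an error that tends to $0$, their sum is
\[
1-\varepsilon\eta_n+(1-\varepsilon)\eta_n^{1/2}\kappa\,\eta_n^{1/2}\le1.
\]
For large $n$ we have thus replaced $\varepsilon$ by $\varepsilon/2$. Iterating and passing to the limit, we may assume $b_0+b_1\le1$. Put $a_j=u_jb_j^{1/2}$ for $j=0,1$.

\textbf{(II) Filling the deficit.} The operator $1-b_0-b_1$ is positive, compact and invariant. Diagonalize it in a homogeneous orthonormal basis, and call the eigenvalue of a basis vector its \emph{deficit}.

For each basis vector $\xi$ of deficit $\delta>0$, adjoin $k-1$ copies of $\ell^2(\bZ/k\times\bZ/k)$ to the Hilbert space. The $i$th copy has basis $\xi^i_{xy}$, with $\deg\xi^i_{xy}=\deg\xi+i+x+y$. Extend $a_0$ and $a_1$ by
\[
a_0\xi^i_{xy}=\sqrt{t_y}\,\xi^i_{x+1,y},\qquad a_1\xi^i_{xy}=\sqrt{t_x}\,\xi^i_{x,y+1},
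\]
where $t_0=(1-\delta)/2$ and $t_x=1/2$ for $x\ne0$. Let $a_2$ act as $\sqrt\delta$ times the cyclic permutation of $\xi,\xi^1_{00},\dots,\xi^{k-1}_{00}$. Now $1-\sum_{j=0}^2a_j^*a_j$ vanishes on $\xi$ and on all the new basis vectors, except those with exactly one of $x,y$ equal to zero. These have deficit $\delta/2$, and $a_2$ has not yet been defined on them.

Repeat the construction at each of these vectors, and so on indefinitely. Put $a_2=0$ on the basis vectors where it never gets defined. We obtain star elements on a space $\cH\oplus\cH'$ with $\sum_{j=0}^2a_j^*a_j=1$.

\textbf{(III) Returning to $\cT$.} Only finitely many deficits exceed a given positive number. Hence $a_2$ is compact. For the same reason, $a_0$ and $a_1$ agree on $\cH'$, modulo compacts, with $2^{-1/2}$ times the translations in $x$ and in $y$. These translations are commuting unitary star elements. So they equal $\sigma(\phi_0)$ and $\sigma(\phi_1)$ for a representation $\sigma$ of $C(\bS^1)$ that factors through $C(\Sigma)$. With $f_j=\phi_j\beta_j^{1/2}$, it follows that $a_j$ is a compact perturbation of $T_{f_j}\oplus\sigma(f_j)$ for $j=0,1$. The Toeplitz extension is ample, so Lemma \ref{le.abs} gives an invariant unitary $\cH\oplus\cH'\to\cH$ that conjugates $a_0,a_1,a_2$ into $\cT$.
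\end{proof}

\begin{theorem}\label{th.plain}
For a finite graph $E$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\pdim A<\infty$.
\item[(b)] $E$ is balanced.
\item[(c)] $A$ contains an isometry of degree one.
\item[(d)] $\pdim A\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We saw in the proof of Theorem \ref{th.weak} that, for a star element $a\in Q_c$, the trace of $a^*a$ on $\bC^{\#_i^c}$ at a given point is independent of $i$. If $\sum a_j^*a_j=1$, then so is $\#_i^c$. Thus (a) implies (b). Lemma \ref{le.iso} shows that (b) implies (c). An isometry of degree one defines a unital equivariant map $\cT\to A$, so (c) implies (d) by Proposition \ref{pr.toep}.
\end{proof}

To separate the values $1$ and $2$ we use a model algebra. For $w$ in the closed disc $\bD$, let $U(w)=U(1)\operatorname{diag}(1,\dots,1,w)\in M_k$, where $U(1)$ is the cyclic permutation matrix. Grade $\bC^k$ so that $U(w)$ has degree one, and put
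\[
B_k=\{(f,\tilde f)\in C(\bS^1)\oplus C(\bD,M_k):\tilde f(w)=f(U(w))\text{ for }|w|=1\},
\]
with $G$ acting trivially on $\bD$.

\begin{lemma}\label{le.model}
$\pdim{B_k}\le1$, and $C_{B_k}$ is $KK^G$-equivalent to zero. Moreover, if $\cT$ and $\ell^2$ carry the trivial action, there is a representation $\pi:B_k\to M_k\otimes\cT$ on $\bC^k\otimes\ell^2$ that is ample as an extension.
\end{lemma}
\begin{proof}
Take a partition of unity $\beta_0,\beta_1$ on $\bD$ supported in $\{\operatorname{Re}w\ge-1/2\}$ and $\{\operatorname{Re}w\le1/2\}$. Each of these sets has a retraction $\nu_j$ onto its arc of the unit circle, and $\nu_j$ has a continuous $k$th root. As $U(w)^k=w$, the functions $\beta_j^{1/2}\nu_j^{-1/k}U(\nu_j)$ define star elements $a_j\in B_k$ with $a_0^*a_0+a_1^*a_1=1$.

The kernel $J$ of $B_k\to C(\bS^1)$ is $C_0(\mathbb R^2,M_k)$, which is $KK^G$-equivalent to $\bC$. The function $z$ lifts to $U$, whose index is a Bott generator of $K_0^G(J)\cong R$. This index maps to $\lambda[1]$ in $K_0^G(B_k)$. Since $[1]$ generates $K_0^G(C(\bS^1))$, the unit map $R\to K_0^G(B_k)$ is onto. That is, $K_1^G(C_{B_k})=0$. Now $C_{B_k}$ is an extension of $C_{C(\bS^1)}\cong C_0(\bC)$ by the suspension of $J$. By equivariant Bott periodicity, its connecting class is an element of $KK^G(\bC,\bC)=R$. It acts surjectively on $K$-theory, so it is invertible. This proves the second claim.

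Glue $k$ copies of $\bD$ at the point $1$. On the $j$th copy, send $(f,\tilde f)$ to $U(1)^j\tilde fU(1)^{-j}$. These functions agree at $1$. The point evaluations are the evaluations of $\tilde f$, each with all $k$ shifts of the grading, so together they are faithful on $B_k\rtimes G$. Pull back along a continuous surjection from $[-1,1]$ onto the glued space, and identify $C([-1,1])$ with $C^*(1,\operatorname{Re}V)$. This algebra contains no nonzero compact operator, so the resulting representation is ample.
\end{proof}

\begin{theorem}\label{th.one}
For a finite graph $E$,
\[
\lambda[1]=0\text{ in }K_0^G(A/I_k)\ \Longrightarrow\ \pdim A\le1\ \Longrightarrow\ \lambda[1]=0\text{ in }K_0^G(A/I_2).
\]
The three conditions are equivalent if no cycle with an exit has $1<n_c<k$. In particular they are equivalent if $k=2$.
\end{theorem}
\begin{proof}
Each of the conditions implies that $E$ is balanced. Under the extra hypothesis $I_2=I_k$, so only the two implications need proof.

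\textbf{(I) The first implication.} If $I_k=0$, then (V2) gives a unitary of degree one, hence a unital equivariant map $B_k\to C(\bS^1)\to A$. Otherwise, let $\mathcal C$ be the set of cycles with an exit and with $n_c\ge k$, and put $L=\sum_{c\in\mathcal C}[v_c]$.

For an initial $c\in\mathcal C$ we have $\#_i^c\ge k/g_c$, so in Lemma \ref{le.str}(b) we may choose $\chi_c$ to contain $N$. For a non-initial $c$, the module $N[v_c]$ is a summand of a multiple of $Z$. Hence
\[
[1]=F+NL,\qquad F=\sum_{c\text{ initial}}\chi_c'[v_c]+Y,\qquad Z\le Y\in\cV(I),
\]
where $\chi_c'$ has equally many exponents in each class modulo $g_c$. If $\chi_c'=0$, then $c\in\mathcal C$, and $Q_c$ is a direct summand of $A/I_k$ over which $F$ vanishes. Over the complement of these summands, $F$ and $\rho F$ are order units. Since $\lambda F=\lambda[1]=0$ in $K_0^G(A/I_k)$, (V2) gives a unitary of degree one in $\cL(F)/\cK(FI_k)$. It defines a unital equivariant map
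\[
\psi:B_k\to C(\bS^1)\to\cL(F)/\cK(FI_k).
\]

The operator $W=\bigoplus_{c\in\mathcal C}S_c^k$ is an invariant isometry of $L$. The module $L_0=\ker W^*$ is an equivariant Morita equivalence between the unital algebra $D=\cL(L_0)$ and $I_k$. Substituting $W$ for $V$ in the representation $\pi$ of Lemma \ref{le.model} gives a representation $\tilde\pi$ on $NL=\bC^k\otimes L$. It acts as $\pi\otimes1$ on the closed submodule $\bC^k\otimes\bigoplus_nW^nL_0\cong\bC^k\otimes\ell^2\otimes L_0$. Let $F'$ be the direct sum of this submodule and $FI_k$, so that $\cK(F')\subseteq\cL(F\oplus NL)\cong A$. Then
\[
\cE=\bigl\{\bigl(b,\,(a\oplus\tilde\pi(b))+\kappa\bigr): b\in B_k,\ a\in\cL(F)\text{ lifts }\psi(b),\ \kappa\in\cK(F')\bigr\}\subseteq B_k\oplus A
\]
is a unital extension of $B_k$ by $\cK(F')$. Viewed over $D$, its Busby map has the summand $\pi\otimes1_D$. Its class $\theta$ lies in the zero group, so it splits by Proposition \ref{pr.split}. The resulting map $B_k\to\cE\to A$ shows that $\pdim A\le1$.

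\textbf{(II) The second implication.} The class $\lambda[1]$ vanishes in the summands $Q_c$ of $A/I_2$ with $n_c\ge2$. Let $A'$ be the complementary summand and $I'=I/I_2$. Then $A'/I'$ is commutative.

In the graph of $A'$, the non-initial cycles have no exits. So $I'$ is the direct sum of the ideals generated by the $P_{v_c}$ for these cycles $c$. Such an ideal is Morita equivalent to $C^*(S_c)$, which is $C(\bS^1)$ or $\bC$. Its equivariant $K_0$-group is $R/(1-\rho^{g_c})=R(G_c)$, where $G_c\le G$ has order $g_c$. This identification is induced by a $G_c$-covariant irreducible representation $\pi_c$ of $A'$ that maps $I'$ onto the compact operators.

Let $a_0,a_1\in A'$ be star elements with $a_0^*a_0+a_1^*a_1=1$. Then $y=a_0^*a_0$ is central in $C^*(a_0,a_1)$. For $0<t<1$ put
\[
b_t=\sqrt{1-t}\,a_0-e^{\pi i/k}\sqrt t\,a_1.
\]
In an irreducible representation of $C^*(a_0,a_1)$, the element $y$ is a scalar, and both terms of $b_t$ are multiples of unitaries. If $y\ne t$, their norms differ, so $b_t$ is invertible. If the representation is one-dimensional, $b_t$ is invertible even when $y=t$, because $e^{\pi i/k}$ is not a $k$th root of unity. Thus the $b_t$ form a path of degree one elements that are invertible modulo $I'$. They have a common index $x\in K_0^G(I')$, which maps to $\lambda[1]$.

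Fix $c$, and choose $t$ that is not an eigenvalue of $\pi_c(y)$. An irreducible representation of $\pi_c(C^*(a_0,a_1))$ either vanishes on the compact operators in that algebra, and so is one-dimensional, or occurs in the identity representation, and so has $y\ne t$. Hence $\pi_c(b_t)$ is invertible, and the $c$-component of $x$ is zero. So $x=0$.
\end{proof}

\subsection{Strong local-triviality dimension}

Define the \emph{height} $\hgt(x)\in\{-1,0,1,\dots,\infty\}$ of $x\in K_0^G(I)$ by requiring, for $j\ge0$,
\[
\hgt(x)\le2j-1\iff\lambda^jx=0,\qquad\qquad\hgt(x)\le2j\iff\lambda^jx\in NK_0^G(I).
\]
This is consistent because $\lambda N=0$.

Let $X_{-1}=\varnothing$, $X_0=G$, and let $X_d$ be the join $\bS^1*X_{d-2}$. For $d\ge0$, both $X_d$ and the join of $d+1$ copies of $G$ are free $G$-complexes that are $d$-dimensional and $(d-1)$-connected. So each maps equivariantly to the other. By \cite[Proposition 2.4]{CPT}, $\sdim A\le d$ if and only if there is a unital equivariant $*$-homomorphism $C(X_d)\to A$.

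Write $C_d$ for $C_{C(X_d)}$, the algebra of the open cone on $X_d$. Then $C_{-1}=\bC$ and $C_d\cong C_0(\bC)\otimes C_{d-2}$. The restriction $\res:C(X_d)\to C(\bS^1)$ induces $\mathrm{id}\otimes\ev:C_d\to C_1$. Equivariant Bott periodicity provides an invertible $\mathfrak b\in KK^G(\bC,C_0(\bC))$ with $\ev_*\mathfrak b=\lambda$. Also, the kernel of $\ev^*:K_0^G(I)\to KK^G(C_{C(G)},I)$ is the image of $KK^G(C(G),I)\cong K_0(I)$ under induction, which is $NK_0^G(I)$. Therefore
\begin{equation}\label{eq.ht}
\hgt(x)\le d\iff\ev^*x=0\text{ in }KK^G(C_d,I).
\end{equation}

\begin{theorem}\label{th.strong}
Let $E$ be a finite graph with $[1]\notin NK_0^G(A)$. Then
\[
\sdim A=2+\min\{\hgt(x):x\in K_0^G(I),\ \iota x=\lambda[1]\},
\]
where the minimum of the empty set is $\infty$.
\end{theorem}
\begin{proof}
Both sides are at least $1$. The left side equals $1$ if and only if $A$ has a unitary of degree one. By Lemma \ref{le.iso} and (V2), this means that $\lambda[1]=0$, which is the condition for the right side to equal $1$. It remains to show, for $d\ge2$, that each side is at most $d$ if the other is.

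\textbf{(I) From a class to a homomorphism.} Suppose $\iota x=\lambda[1]$ and $\hgt(x)\le d-2$. Adding a multiple of $Z\in N\cV(I)$ preserves both conditions. By Lemma \ref{le.iso}, we may therefore assume that $x=[q]$, where $q=1-WW^*$ is full in $I$ and $W$ is an isometry of degree one. Put $D=qAq$. By \eqref{eq.ht} and Morita invariance, $\ev^*[1_D]=0$ in $KK^G(C_{d-2},D)$.

The algebra $\cE=\cT\otimes1+\cK\otimes D$ is the quantum double suspension of $D$ from \cite{HS}. It maps unitally and equivariantly to $A$ by $V\otimes1\mapsto W$ and $e_{ij}\otimes a\mapsto W^iaW^{*j}$.

An equivariant map $\bS^1\to X_d$ is determined by a path from a point to its translate. Modify the inclusion by inserting a space-filling path followed by its reverse. This gives an \emph{injective} unital equivariant map $\psi:C(X_d)\to C(\bS^1)$ that is homotopic to $\res$. If $\tau$ is the Toeplitz extension, then $\tau\psi$ is ample, and
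\[
\theta(\tau\psi\otimes1_D)=\res^*\bigl(\theta(\tau)\otimes[1_D]\bigr)=\theta(\tau)\otimes\ev^*[1_D]=0.
\]
By Proposition \ref{pr.split}, $\tau\psi\otimes1_D$ lifts to a representation on $\cH\otimes D$. Its range lies in $\cE$, so $\sdim A\le d$.

\textbf{(II) From a homomorphism to a class.} Suppose a unital equivariant map $C(X_d)\to A$ is given, and let $\psi:C(X_d)\to Q$ be the induced map. The range of $\psi$ and the center of $Q$ generate an invariant commutative algebra $C(\Omega)$. The dual map $f:\Omega\to X_d$ shows that $G$ acts freely on $\Omega$. The map from $\Omega$ to the spectrum of $Q$, a finite union of circles and points, has finite fibers. Hence $\dim(\Omega/G)\le1$ by Hurewicz's theorem on dimension-lowering maps \cite[Theorem 1.12.4]{En}.

An equivariant map from $\Omega$ to a $G$-space is a section of the associated locally trivial bundle over $\Omega/G$. A map from a closed subset of a compact metric space of dimension at most $n$ into an $(n-1)$-connected finite complex extends to the whole space \cite[Chapter III, \S9]{Bo}. Working over one closed trivializing set at a time, we get the same statement for sections. The case $n=1$ gives an equivariant map $\Omega\to\bS^1$. The case $n=2$ gives an equivariant homotopy in $X_d$ from this map to $f$. Thus $\psi$ is homotopic to $\gamma\circ\res$ for a unital equivariant $\gamma:C(\bS^1)\to Q$.

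Let $\theta(A)\in KK^G(C_Q,I)$ be the class of $0\to I\to A\to Q\to0$, and put
\[
x=\mathfrak b\otimes_{C_0(\bC)}\gamma^*\theta(A)\in K_0^G(I).
\]
(If $Q=0$, then $\Omega$ is empty and $C_Q=\bC$.) The image of $\theta(A)$ in $KK^G(C_Q,A)$ is $\ev^*[1]$, so $\iota x=\lambda[1]$. Since $\psi$ lifts to $A$,
\[
0=\psi^*\theta(A)=(\mathrm{id}\otimes\ev)^*\gamma^*\theta(A).
\]
Multiplying by $\mathfrak b$ gives $\ev^*x=0$ in $KK^G(C_{d-2},I)$. By \eqref{eq.ht}, $\hgt(x)\le d-2$.
\end{proof}

\subsection{The full gauge action}\label{ss.circle}

For the circle action, degrees lie in $\bZ$, and star elements are replaced by arbitrary normal elements of degree one \cite[Proposition 3.1]{CPT}. We now define $\#_i^c$ using lengths modulo $\ell_c$. The case of dimension zero below is the analogue of the description of crossed product Leavitt path algebras by Hazrat and Va\v s \cite[Theorem 3.1]{HV}.

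\begin{theorem}\label{th.circle}
If the finite graph $E$ has a sink or a cycle with an exit, then all three $\bS^1$-dimensions of $A$ are infinite. Otherwise
\[
\wdim[\bS^1]A=\max_c\left\lceil\frac{\max_i\#_i^c}{\min_i\#_i^c}\right\rceil-1.
\]
The plain and strong dimensions are then $0$ if this number is $0$, and $\infty$ if it is not.
\end{theorem}
\begin{proof}
Let $a$ be normal of degree one. In Cases I--III we find a state, independent of $a$, that vanishes on $a^*a$.

\textbf{Case I. There is a sink $v$.} Represent $A$ on the $\ell^2$-space of the paths ending at $v$. Then $a^*$ lowers length, so it kills the vector $\delta_v$. By normality, so does $a$.

\textbf{Case II. There is no sink, and two cycles share a vertex.} The adjacency matrix has an eigenvector $\xi\ge0$ with eigenvalue $\Lambda>1$. As in \cite[Proposition 5.1]{CPT}, we use a trace on the fixed-point algebra, here $\varphi(S_\mu S_\nu^*)=\delta_{\mu\nu}\Lambda^{-|\mu|}\xi_{r(\mu)}$. It satisfies $\varphi(aa^*)=\Lambda^{-1}\varphi(a^*a)$, so $\varphi(a^*a)=0$.

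\textbf{Case III. There is no sink, the cycles are disjoint, and some cycle has an exit.} Reachability partially orders the cycles, and some cycle is non-initial. Choose a non-initial cycle $c'$ that is reached by no other non-initial cycle. Represent $A$ on the $\ell^2$-space of the infinite paths that eventually run around $c'$. The range of an exit emits only finitely many of these, so $I$ acts by compact operators. For initial $c$, the generator of $K_1(Q_c)$ lifts to the isometry $S_c+1-P_{v_c}$. Its cokernel has finite dimension $i_c$, and $i_c>0$ if $c$ reaches $c'$.

In $Q_c$, the matrix $a(\eta^{\ell_c})$ is unitarily equivalent to $\eta\,a(1)$ for $\eta\in\bS^1$. So for small $\zeta\ne0$, the element $a-\zeta$ is invertible in $Q_c$, and its determinant has winding number $\operatorname{rank}_c(a)/\ell_c$, where $\operatorname{rank}_c(a)$ is the rank of $a(1)$. A normal Fredholm operator has index zero, so $\sum_ci_c\operatorname{rank}_c(a)/\ell_c=0$. Hence $a$ vanishes in $Q_c$ for each initial $c$ that reaches $c'$.

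\textbf{Case IV. There are no sinks and no exits.} Then $A=Q$. Evaluation at $1$ identifies the elements of $Q_c$ of degree $j$ with the matrices that map each $\bC^{\#_i^c}$ into $\bC^{\#_{i+j}^c}$. The problem is thus the one for $\bZ/\ell_c$-graded matrices solved in the proofs of \cite[Theorems 4.1 and 4.4]{CPT}. The lower bounds there use only normality and degree.
\end{proof}

\section{Examples}\label{se.ex}

We return to $G=\bZ/k$ and list the dimensions in the order weak, plain, strong.

\subsection{Cuntz algebras}

\begin{proposition}
For $n\ge2$, the dimensions of $\cO_n$ are $1,1,2j$ if $k=2$ and $n=2^j-1$. Otherwise they are $1,1,\infty$.
\end{proposition}
\begin{proof}
There is no initial cycle, and $I_k=I=A$. By (V1), $K_0^G(A)=R/(1-n\rho)=\bZ/(n^k-1)$, with $[1]=1$. Up to units, $\lambda$ acts as $n-1$ and $N$ as $\nu=(n^k-1)/(n-1)$. So $[1]\notin NK_0^G(A)$, and Theorems \ref{th.weak} and \ref{th.one} give the first two values.

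In Theorem \ref{th.strong} we must take $x=\lambda[1]$. For $j\ge1$, each of the conditions $\hgt(x)\le2j-2$ and $\hgt(x)\le2j-1$ says that $\nu$ divides $(n-1)^j$. The strong dimension is therefore twice the least such $j$.

If $k\ge3$, Zsigmondy's theorem gives a prime that divides $n^k-1$ but not $n-1$ (in its exceptional case $n=2$, $k=6$, take the prime $3$). So there is no such $j$. If $k=2$, then $n+1$ divides a power of $n-1$ only if $n+1=2^i$. In that case $n-1\equiv2\bmod4$, and the least exponent is $j=i$.
\end{proof}

\subsection{The Toeplitz algebra}

\begin{proposition}
The dimensions of $\cT$ are $1,2,\infty$.
\end{proposition}
\begin{proof}
The graph is a loop $c$ with one exit to a sink. It is balanced, with $n_c=1$, $\mathrm{quot}^c=2$ and $I_2=0$. We have $K_0^G(\cT)=R$ with $[1]=1$, so $\lambda[1]\ne0$. Theorems \ref{th.weak}, \ref{th.plain} and \ref{th.one} give the first two values. Also $K_0^G(I)=R$, and $\iota$ is multiplication by $\lambda$. The solutions of $\iota x=\lambda$ form the set $1+\bZ N$, and no power of $\lambda$ annihilates any of them. So Theorem \ref{th.strong} recovers the result of \cite[\S5.2]{CPT} on the strong dimension.
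\end{proof}

\subsection{Quantum spheres}

For $0<q<1$, the Vaksman--Soibelman sphere $C(S_q^{2n-1})$ is the algebra of the graph with vertices $v_1,\dots,v_n$ and one edge from $v_i$ to $v_j$ whenever $i\le j$ \cite[Theorem 4.4]{HS}. For $k=2$ the gauge action is the antipodal action.

\begin{proposition}
For $n\ge2$, the dimensions of $C(S_q^{2n-1})$ are $1,2,2n-1$.
\end{proposition}
\begin{proof}
The only initial cycle is the loop $c$ at $v_1$, with $n_c=1$ and $\mathrm{quot}^c=2$. Put $p_i=\sum_{j\ge i}[v_j]$, so that $p_{n+1}=0$. The relations (V1) read $p_{i+1}=\lambda p_i$. Hence $K_0^G(A)=R/(\lambda^n)$ with $[1]=1$, while $K_0^G(I)=R/(\lambda^{n-1})$ and $\iota$ is multiplication by $\lambda$. The solutions of $\iota x=\lambda$ are the classes of $1+\bZ N$. They have height at most $2n-3$.

If one of them had height at most $2n-4$, then $\lambda^{n-2}$ would be a multiple of $\lambda^{n-1}$ in $R/(N)$. But in that ring $\lambda$ is not a zero divisor, and it is not a unit because $R/(N,\lambda)=\bZ/k$. So the height is exactly $2n-3$. In particular $\lambda[1]\ne0$, and Theorems \ref{th.weak} and \ref{th.strong} give the weak and strong dimensions.

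Finally $A/I_2=C(S^3_q)$, where $\lambda[1]\ne0$ by the case $n=2$. The plain dimension is therefore $2$, by Theorems \ref{th.plain} and \ref{th.one}.
\end{proof}

\begin{remark}
For the antipodal actions there are equivariant surjections $C(S_q^{m+1})\to C(S_q^m)$. It follows that $\pdim[\bZ/2]{C(S_q^m)}=2$ for all $m\ge3$, even or odd. The upper bound $m$ of \cite[\S5.4]{CPT} is thus never attained in this range.
\end{remark}

\end{document}
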